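\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\E{\mathbb{E}}

\title{Conflict-free chromatic number vs forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The conflict-free chromatic number $\chi_{CF}(G)$ is the least number of colors in a vertex coloring of $G$ such that in each closed neighborhood some color occurs exactly once. Its largest value among graphs of maximum degree $\Delta$ is $\Theta(\ln^2\Delta)$. Dębski and Przybyło found that it drops to $\Theta(\ln\Delta)$ for line graphs and for near regular graphs, and asked how far these two results extend.

We determine which forbidden induced subgraphs lower the order of magnitude: they are exactly the forests. If $T$ is a tree of radius $r\geq 2$, then every graph with no induced copy of $T$ satisfies $\chi_{CF}\leq(\ln\Delta)^{2-1/r+o(1)}$, whatever its clique number. If the forbidden graph has a cycle, the answer remains $\Theta(\ln^2\Delta)$. We also settle the question about degrees: for graphs with all degrees between $\delta$ and $\Delta\geq 2\delta$, the extremal value is $\Theta(\ln\Delta\cdot\ln(\Delta/\delta))$.
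\end{abstract}

\section{Introduction}

A vertex $v$ of a graph $G$ is \emph{satisfied} by a vertex coloring if some color is given to exactly one vertex of the closed neighborhood $N[v]$. A coloring that satisfies all vertices is \emph{conflict-free}, and $\chi_{CF}(G)$ denotes the least number of colors in such a coloring. The notion goes back to Even, Lotker, Ron and Smorodinsky \cite{EvenEtAl}, who used it to model frequency assignment: a receiver can use a frequency when just one transmitter in its range broadcasts on it.

Proper colorings are conflict-free, but far fewer than $\Delta+1$ colors are needed in a graph of large maximum degree $\Delta$. Pach and Tardos \cite{PachTardos} gave the first polylogarithmic bound, and Bhyravarapu, Kalyanasundaram and Mathew \cite{BKM} proved that $\chi_{CF}(G)=O(\ln^2\Delta)$ for all graphs. This matches a random construction of Glebov, Szabó and Tardos \cite{GST}.

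Which restrictions on a graph bring the answer below $\ln^2\Delta$? Dębski and Przybyło \cite{DP} found two. They showed that $O(\ln\Delta)$ colors suffice if the minimum degree $\delta$ is linear in $\Delta$, and also if $G$ is a line graph. They asked what happens for smaller $\delta$, and whether the result on line graphs follows already from forbidding an induced star.

On the first question, Bhyravarapu, Gupta, Kalyanasundaram and Mathew \cite{BGKM} showed that $\Omega(\ln^2\Delta)$ colors may be needed when $\delta=\Delta^{1-\epsilon}$. They also proved the bound $O(\ln^{1+\epsilon}\Delta)$ for $\delta=\Delta/\ln^\epsilon\Delta$ and asked if it is tight. It is not, and the following bound turns out to be the right one in the whole range.

\begin{theorem}
\label{thm_degrees}
If $G$ has maximum degree $\Delta\geq 2$ and minimum degree $\delta\geq 1$, then $\chi_{CF}(G)=O\left(\ln\Delta\cdot\ln(2\Delta/\delta)\right)$.
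\end{theorem}

Our main concern is the second question. Call a graph \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. It was proved in \cite{BGKM} that $K_{1,t}$-free graphs satisfy $\chi_{CF}=O(t\ln\Delta)$, and Gupta and Mathew \cite{GM} obtained a list version. In such graphs every vertex has boundedly many neighbors in each independent set, a property that is lost as soon as the forbidden tree is not a star. Nevertheless, forbidding any tree saves a power of $\ln\Delta$.

\begin{theorem}
\label{thm_main}
Let $r\geq 2$ and let $T$ be a fixed tree of radius at most $r$. The conflict-free chromatic number of every $T$-free graph of maximum degree $\Delta$ is
$$
O\left((\ln\Delta)^{2-1/r}(\ln\ln\Delta)^{1/r}\right).
$$
\end{theorem}

A single construction shows that Theorem \ref{thm_degrees} is tight and that forbidding a graph with a cycle saves nothing.

\begin{theorem}
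\label{thm_lower}
There is a constant $c>0$ with the following property. For every $\ell\geq3$, every sufficiently large integer $\Delta$ and every $1\leq\delta\leq\Delta/2$, some graph $G$ of girth greater than $\ell$ has all degrees between $\delta$ and $\Delta$ and satisfies $\chi_{CF}(G)\geq c\ln\Delta\cdot\ln(\Delta/\delta)$.
\end{theorem}

In particular, a minimum degree condition guarantees the bound $O(\ln\Delta)$ only if $\delta=\Omega(\Delta)$. Since every forest is an induced subgraph of a tree, we also obtain a dichotomy for all classes defined by finitely many forbidden induced subgraphs.

\begin{corollary}
\label{cor_dichotomy}
Let $\mathcal F$ be a finite family of graphs. Consider the graphs of maximum degree at most $\Delta$ that are $F$-free for all $F\in\mathcal F$. Their largest conflict-free chromatic number is $O(\ln^{2-\epsilon}\Delta)$ for some $\epsilon>0$ if $\mathcal F$ contains a forest, and $\Theta(\ln^2\Delta)$ otherwise.
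\end{corollary}

The dividing line is the same as in the Gyárfás--Sumner conjecture \cite{Gyarfas,Sumner}, which says that $F$-free graphs of bounded clique number have bounded chromatic number whenever $F$ is a forest. For such graphs on $n$ vertices, Nguyen, Scott and Seymour \cite{NSS} proved $\chi\leq n^{o(1)}$, and Bierbaumer and Bucić \cite{BB} improved this to a polylogarithmic bound. Theorem \ref{thm_main} makes no assumption on cliques. It implies that a graph with $\chi_{CF}\geq(\ln\Delta)^{2-o(1)}$ contains every fixed tree as an induced subgraph.

Section \ref{section_prelims} collects our tools. Theorems \ref{thm_degrees} and \ref{thm_lower} are proved in Section \ref{section_side} and Theorem \ref{thm_main} in Section \ref{section_main}. Section \ref{section_final} states what remains open.

\section{Preliminaries}
\label{section_prelims}

We use the Lov\'asz Local Lemma \cite{EL}, the Chernoff bound (see \cite{DubhashiPanconesi}), and the covering theorem of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}.

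\begin{theorem}[The Local Lemma]
\label{thm_lll}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ of the others. If $ep(D+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

\begin{theorem}[Chernoff Bound]
\label{thm_chernoff}
Let $X$ be a sum of independent random variables with values in $[0,a]$. For $z>\E X$ and $0<\epsilon<1$,
$$
\Pr(X\geq z)\leq\left(e\,\E X/z\right)^{z/a}
\quad\textrm{and}\quad
\Pr\left(|X-\E X|\geq\epsilon\,\E X\right)\leq 2e^{-\epsilon^2\E X/(3a)}.
$$
\end{theorem}

\begin{theorem}[KKM Theorem]
\label{thm_kkm}
Let $\Sigma$ be the simplex of probability distributions on a finite set $V$, and let $F_v\subseteq\Sigma$, for $v\in V$, be closed sets. If every $\rho\in\Sigma$ lies in $F_v$ for some $v$ with $\rho(v)>0$, then the sets $F_v$ have a common point.
\end{theorem}

Throughout, $\Delta$ is assumed to be sufficiently large. In the proofs of the upper bounds it may be any real upper bound on the maximum degree of $G=(V,E)$, and we put
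$$
k=\ln\Delta,\qquad q=10^4,\qquad B=\Delta^{1/q}.
$$
For a function $f$ on $V$ and $A\subseteq V$ we write $f(A)=\sum_{v\in A}f(v)$. We allow partial colorings, since all uncolored vertices can be given one extra color at the end.

A \emph{schedule} is a sequence of functions $\nu_1,\ldots,\nu_p:V\to[0,1/B]$ with $p\leq k^2$. The \emph{loads} of a vertex $x$ are the numbers $\Lambda_j(x)=\nu_j(N[x])$, and its \emph{gain} is $\sum_j\Lambda_j(x)e^{-\Lambda_j(x)}$. A set $Z\subseteq V$ is \emph{thin at $x$} if $\nu_j(Z\cap N[x])\leq k^{-3}$ for every $j$ with $\Lambda_j(x)\leq k$. It is \emph{thin} if it is thin at every vertex.

Given a schedule, a set $Z$ and an integer $R\leq k^2$, the \emph{random coloring with $R$ repetitions avoiding $Z$} is obtained as follows. Associate $R$ colors with each $\nu_j$ and go through all $pR$ colors in turn. When a color associated with $\nu_j$ is considered, every uncolored vertex $v\notin Z$ takes it with probability $\nu_j(v)/2$, independently. The outcomes at different vertices are independent, and each vertex gets colored with probability at most $k^4/B\leq k^{-5}$.

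\begin{lemma}
\label{lemma_sampling}
Fix a schedule and a vertex $x$.
\begin{enumerate}
\item[(i)] If a random set contains each vertex independently with probability at most $k^{-5}$, then it fails to be thin at $x$ with probability at most $e^{-\sqrt B}$.
\item[(ii)] Suppose that $Z$ is thin at $x$, the gain of $x$ is $a\geq1/100$, and $aR\geq40k$. Then the random coloring with $R$ repetitions avoiding $Z$ fails to satisfy $x$ with probability at most $2\Delta^{-10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the random set in (i). If $\Lambda_j(x)\leq k$, then $\nu_j(S\cap N[x])$ has mean at most $k^{-4}$ and its terms are at most $1/B$. By Theorem \ref{thm_chernoff}, the probability of failure is at most $k^2(e/k)^{B/k^3}\leq e^{-\sqrt B}$.

For (ii), consider a color associated with $\nu_j$, and condition on any history in which the vertices colored so far form a set that is thin at $x$. If $\Lambda_j(x)\leq k$, then the uncolored vertices of $N[x]\setminus Z$ have $\nu_j$-weight at least $\Lambda_j(x)-2k^{-3}$. Since $1-u/2\geq e^{-u}$ for $u\in[0,1]$, exactly one of them takes the color with probability at least
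$$
\pi_j=\tfrac12\Lambda_j(x)e^{-\Lambda_j(x)}-k^{-3}.
$$
If $\Lambda_j(x)>k$, the same bound holds because $\pi_j<0$. We have $\sum_j\pi_j\geq a/2-1/k\geq a/4$. So the probability that the final set of colored vertices is thin at $x$ and $x$ is not satisfied is at most $e^{-aR/4}\leq\Delta^{-10}$. Together with (i), this gives (ii).
\end{proof}

\section{Proofs of Theorems \ref{thm_degrees} and \ref{thm_lower}}
\label{section_side}

For Theorem \ref{thm_degrees} we sample at geometrically spaced rates, as Pach and Tardos \cite{PachTardos} did, but only at the rates that correspond to possible degrees.

\begin{proof}[Proof of Theorem \ref{thm_degrees}]
If $\delta<\sqrt\Delta$, the statement follows from the bound $O(\ln^2\Delta)$ of \cite{BKM}. Otherwise the constant functions $2^{-i}$, for integers $i$ with $\delta\leq2^i\leq4\Delta$, form a schedule with $p\leq\log_2(\Delta/\delta)+3$. Every vertex has a load in $(1/2,1]$, so its gain is at least $1/4$.

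Take the random coloring with $R=\lceil160k\rceil$ and $Z=\emptyset$. The event that $x$ is not satisfied has probability at most $2\Delta^{-10}$ by Lemma \ref{lemma_sampling}. It is determined by the outcomes in $N[x]$, so it is mutually independent of all but at most $\Delta^2$ other such events. By Theorem \ref{thm_lll}, $\chi_{CF}(G)\leq pR+1$.
\end{proof}

For Theorem \ref{thm_lower} we use a sparse version of the layered random graph of Glebov, Szabó and Tardos \cite{GST}. A color class is useful to only a bounded number of layers, while each layer needs about $\ln\Delta$ useful colors.

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Set
$$
h=\left\lfloor\min\left\{\log_2\frac\Delta\delta,\frac{\log_2\Delta}{20}\right\}\right\rfloor,\quad
m=\left\lfloor\frac{h\log_2\Delta}{100}\right\rfloor,\quad
n=\Delta^{3\ell},\quad
s=\left\lceil\frac n{\sqrt\Delta}\right\rceil .
$$
Since $h\geq\frac1{40}\log_2(\Delta/\delta)$, it is enough to find a suitable graph with $\chi_{CF}>m$. Take disjoint layers $L_1,\ldots,L_h$ of $n$ vertices each, and let $w_i=2^{1-i}$ and $W=\sum_{i=1}^hw_i$. Join distinct vertices $u\in L_i$ and $v\in L_j$ independently with probability $3\Delta w_iw_j/(4Wn)$, which lies between $\Delta^{0.9}/n$ and $\Delta/n$. We claim that the following hold with probability tending to $1$ as $\Delta\to\infty$.
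\begin{enumerate}
\item[(a)] All degrees lie between $\delta+1$ and $\Delta$.
\item[(b)] There are at most $\sqrt n$ cycles of length at most $\ell$, and they are vertex-disjoint.
\item[(c)] For every set $S$ with $|S|\geq s$, fewer than $2s$ vertices have at most one neighbor in $S$.
\item[(d)] For any disjoint sets $S_1,\ldots,S_m$ of size less than $s$, at least $n\Delta^{-0.1}/4$ vertices $v$ outside their union satisfy $|N(v)\cap S_a|\neq1$ for all $a$.
\end{enumerate}

The expected degree in $L_i$ is $(3/4-o(1))w_i\Delta$, and $w_i\Delta\geq\max\{2\delta,\Delta^{0.9}\}$. So (a) follows from Theorem \ref{thm_chernoff} and the union bound.

The expected number of cycles of length at most $\ell$ is $O((h\Delta)^\ell)$. Two such cycles with a common vertex form a subgraph with fewer than $2\ell$ vertices and more edges than vertices. The expected number of these subgraphs is $O((h\Delta)^{2\ell}/n)$. Now (b) follows from Markov's inequality.

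If (c) fails, then some two disjoint sets of size $s$ are joined by at most $s$ edges. The expected number of edges between two given sets is at least $s\Delta^{0.4}$, so this has probability at most $(hn)^{2s}\cdot2e^{-s\Delta^{0.4}/12}=o(1)$.

For (d), fix $S_1,\ldots,S_m$. The expected number of neighbors in $S_a$ of a vertex of $L_i$ outside these sets is $z_{ia}=2^{1-i}z_{1a}$. The probability that there is exactly one such neighbor is $\pi_{ia}\leq1.1z_{ia}e^{-z_{ia}}\leq1/2$. Since $ze^{-z}\leq\min\{z,1/z\}$, we have $\sum_i\pi_{ia}\leq5$ for each $a$. Hence some layer $L_i$ satisfies $\sum_a\pi_{ia}\leq5m/h\leq\frac1{20}\log_2\Delta$.

At least $n/2$ vertices of this layer lie outside the sets $S_a$. Each of them has the property in (d), independently of the others, with probability
$$
\prod_a(1-\pi_{ia})\geq4^{-\sum_a\pi_{ia}}\geq\Delta^{-0.1}.
$$
Thus (d) fails for the given sets with probability at most $2e^{-n\Delta^{-0.1}/24}$. The number of choices of the sets is at most $(hn+1)^{ms}=\exp(O(n\Delta^{-1/2}\ln^3\Delta))$, and the claim follows.

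Take a graph satisfying (a)--(d) and delete one edge from each cycle of length at most $\ell$. The resulting graph has the required girth and degrees. Given any coloring of it with $m$ colors, apply (d) to the color classes of size less than $s$, padded with empty sets, and apply (c) to the other classes. As $n\Delta^{-0.1}/4>2ms+2\sqrt n$, some vertex provided by (d) has lost no edge and has at least two neighbors in every class of size at least $s$. This vertex is not satisfied.
\end{proof}

\section{Proof of the Main Theorem}
\label{section_main}

In the proof of Theorem \ref{thm_degrees}, a vertex is guaranteed only a constant gain, so each of up to $O(k)$ rates has to be repeated about $k$ times. We will construct a schedule of length $O(k)$ in which vertices gain about $g=k^{1/r-o(1)}$. Then $O(k/g)$ repetitions are enough.

To this end we let every vertex control its own rate. The rate normally grows by a factor of $e$ per step, but while it is useful to the neighbors it grows only by a factor of $e^{1/g}$. A load that passes through $1$ at the slow pace produces a gain of order $g$. The danger is that the slowed process does not finish in time. We show that in this case there are sets whose degrees to one another lie on widely separated scales, and that such sets contain an induced copy of $T$. This gives a guarantee on average, for any weighting of the vertices. The KKM Theorem then provides one weighting for which the guarantee holds at every vertex. Some vertices are left in subgraphs of much smaller degree, and these are colored recursively.

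We may assume that $T$ has $n\geq3$ vertices. Root it so that all depths are at most $r$, and set
$$
K=k^{5r+10},\qquad L=3n\ln K,\qquad g=\tfrac14(k/L)^{1/r},\qquad m=\lceil4k\rceil .
$$
Note that $g\geq1$ and $e^L\leq B$ for large $\Delta$.

We begin with the criterion for finding $T$. A hierarchy of degree scales, with length governed by the radius, is also used to embed trees in \cite{NSS}.

\begin{lemma}
\label{lemma_tree}
Let $\mu:V\to[0,1]$ and $M=\mu(V)>0$. Let $V_0,\ldots,V_r\subseteq V$ with $\mu(V_0)\geq M/K$, and write $\deg_i(x)=\mu(N[x]\cap V_i)$. Suppose that there are $D_1,\ldots,D_r>0$ and $0<\epsilon<n^{-2}K^{-2n}$ such that for $1\leq i\leq r$:
\begin{enumerate}
\item[(a)] $D_i/K\leq\deg_i(x)\leq KD_i$ for $x\in V_{i-1}$, and $\deg_{i-1}(x)\leq KD_i$ for $x\in V_i$;
\item[(b)] $\deg_j(x)\leq\epsilon D_i$ for $x\in V_{i-1}$ and $j>i$;
\item[(c)] $\deg_i(x)\leq\epsilon D_i$ for $x\in V_j$ and $j\geq i$.
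\end{enumerate}
Then $G$ contains an induced copy of $T$.
\end{lemma}

\begin{proof}
Consider the maps $f:V(T)\to V$ that send vertices of depth $i$ into $V_i$ and satisfy $f(a)\in N[f(b)]$ for every edge $ab$ of $T$. Give $f$ the weight $\prod_a\mu(f(a))$. Let $P$ be the product of $D_{\mathrm{depth}(a)}$ over the non-root vertices $a$. By (a), the total weight of these maps is at least $MP/K^n$.

Fix distinct nonadjacent $a,b\in V(T)$ with $\mathrm{depth}(a)\leq\mathrm{depth}(b)$. We bound the weight of the maps with $f(a)\in N[f(b)]$ by exchanging an edge of $T$ for $ab$.

If $a$ is an ancestor of $b$ and has depth $i-1$, replace the first edge of the path from $a$ to $b$ by $ab$, and root the new tree at $a$. Otherwise let $i\geq1$ be the depth of $a$, replace the edge from $a$ to its parent by $ab$, and root the new tree at $b$. In both cases the removed edge joins depths $i-1$ and $i$.

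Now sum over the images of the vertices, from the leaves of the new tree to its root. The edge $ab$ contributes a factor of at most $\epsilon D_i$, by (b) in the first case and by (c) in the second. By (a), any other edge between depths $j-1$ and $j$ contributes at most $KD_j$, in either direction. The root contributes at most $M$. The total is therefore at most $\epsilon K^nMP$.

There are fewer than $n^2$ pairs, so some map $f$ sends every nonadjacent pair to distinct nonadjacent vertices. It cannot identify the ends of an edge, because some third vertex of $T$ is adjacent to exactly one of them. Hence $f$ is an induced embedding.
\end{proof}

Now we define the process. Given a weighting $\mu:V\to[0,1]$, start with $y_0(v)=\Delta^{-2}$ for all $v$, and for $t=0,1,\ldots,m$ let
\begin{align*}
\Lambda_t(v)&=\sum_{u\in N[v]}\mu(u)y_t(u),\qquad w_t(v)=e^{-\Lambda_t(v)},\qquad d_t(v)=\sum_{u\in N[v]}\mu(u)w_t(u),\\
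\sigma_t(v)&=\max\left\{1/g,\ \min\{1,\ 2-k^2y_t(v)d_t(v)\}\right\},\\
y_{t+1}(v)&=\min\left\{1/B,\ e^{\sigma_t(v)}y_t(v)\right\}.
\end{align*}
The rate of $v$ at time $t$ is $\mu(v)y_t(v)$. The functions $y_t$ and $\Lambda_t$ are nondecreasing in $t$, and $w_t$ and $d_t$ are nonincreasing. We call $v$ \emph{busy at time $t$} if $y_t(v)d_t(v)\geq k^{-2}$. If $v$ is not busy, then $\sigma_t(v)=1$. Finally, let
$$
h(v)=\frac2g\sum_{t=0}^{m-1}\Lambda_t(v)e^{-\Lambda_t(v)}
\qquad\textrm{and}\qquad
s(v)=h(v)+\frac{w_m(v)}{1+d_m(v)/B^2}.
$$
We call $s(v)$ the \emph{score} of $v$. Its first term measures the gain of $v$. The second is large if $v$ ends with a small load and has small weighted degree to other such vertices. The score lies in $[0,4k]$ and depends continuously on $\mu$.

\begin{lemma}
\label{lemma_process}
If $G$ is $T$-free, then $\sum_v\mu(v)s(v)\geq\mu(V)/5$ for every $\mu:V\to[0,1]$.
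\end{lemma}

\begin{proof}
We may assume that $M=\mu(V)>0$. Sums without an index run over $V$. We have $y_{t+1}-y_t\leq2\sigma_ty_t$, and $\sigma_t(v)>1/g$ only if $y_t(v)d_t(v)<2k^{-2}$. Exchanging the order of summation twice, we get
\begin{align*}
\sum\mu\,(w_t-w_{t+1})&\leq\sum\mu\, w_t(\Lambda_{t+1}-\Lambda_t)=\sum\mu\, d_t(y_{t+1}-y_t)\\
&\leq\frac2g\sum\mu\, y_td_t+\frac{4M}{k^2}=\frac2g\sum\mu\,\Lambda_tw_t+\frac{4M}{k^2}.
\end{align*}
Summing over $t<m$ and using $w_0\geq1-2/\Delta$ gives $\sum\mu\,(h+w_m)\geq0.9M$. If the vertices with $d_m\geq B^2$ contribute at most $M/2$ to $\sum\mu\, w_m$, then $\sum\mu\, s\geq\frac12(0.9M-M/2)=M/5$, as required. So suppose that they contribute more. Then the set
$$
U_r=\{v:\ d_m(v)\geq B^2,\ \Lambda_m(v)\leq k\}
$$
has weight at least $M/3$. We will find an induced copy of $T$.

Call $v$ \emph{exceptional} if $y_t(v)\cdot\mu(\{x\in N[v]:\Lambda_t(x)\leq k\})>K$ for some $t\leq m$. For a fixed $t$, the $\mu$-weighted sum of the left-hand side over all $v$ equals $\sum_{x:\Lambda_t(x)\leq k}\mu(x)\Lambda_t(x)\leq kM$. So the exceptional vertices have weight at most $(m+1)kM/K\leq Mk^{-5r-7}$.

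We construct sets $V_r,\ldots,V_0$ of non-exceptional vertices, times $m=t_r>\cdots>t_0\geq0$ and numbers $D_r,\ldots,D_1\geq B^2$ such that:
\begin{enumerate}
\item[(1)] for $i\geq0$, $\mu(V_i)\geq Mk^{-5(r-i+1)}$ and every $v\in V_i$ has $\Lambda_{t_i}(v)\leq k$;
\item[(2)] for $i\geq1$, every $v\in V_i$ is busy at time $t_{i-1}$ and $1/D_i\leq y_{t_{i-1}}(v)\leq e/D_i$;
\item[(3)] for $i\geq1$, $t_i-t_{i-1}\geq(4g)^iL$;
\item[(4)] for $i\geq1$, every $x\in V_{i-1}$ has $\deg_i(x)\geq D_i/K$;
\item[(5)] for $i\geq2$, $t_{i-2}+\ln D_{i-1}=t_{i-1}+\ln D_i+L$.
\end{enumerate}

\emph{The first set.} While a vertex $v\in U_r$ is not busy, we have $y_t(v)<k^{-2}B^{-2}$ and thus $y_{t+1}(v)=ey_t(v)$. So $v$ becomes busy, and the first time $t$ when it does satisfies $y_t(v)=e^t\Delta^{-2}\leq B^{-2}$. In particular $t\leq2k$. Group the non-exceptional vertices of $U_r$ by this time. Let $V_r$ be the heaviest group, let $t_{r-1}$ be its time, and put $D_r=\Delta^2e^{-t_{r-1}}$. Since $(4g)^rL=k$, conditions (1)--(3) hold for $i=r$.

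\emph{The next set.} Suppose that $V_i$, $t_i$, $t=t_{i-1}$ and $D=D_i$ satisfy (1)--(3) for some $i\geq1$. By (2),
\begin{equation}
\label{eq_flow}
\sum_x\mu(x)w_t(x)\deg_i(x)=\sum_{v\in V_i}\mu(v)d_t(v)\geq\frac{\mu(V_i)D}{ek^2}.
\tag{$*$}
\end{equation}
Let $U_{i-1}$ consist of the vertices $x$ with
$$
y_{t_i}(x)\leq\frac{k^4}D\qquad\textrm{and}\qquad w_t(x)\deg_i(x)\geq\frac{\mu(V_i)D}{Mk^3}.
$$
Every $v\in V_i$ has $\Lambda_{t_i}(v)\leq k$, so the vertices violating the first inequality have weight at most $D/k^3$ in $N[v]$. They therefore contribute at most $\mu(V_i)D/k^3$ to the left-hand side of \eqref{eq_flow}. So do the vertices violating the second inequality. Moreover, (2) gives $\deg_i(x)\leq D\Lambda_t(x)$, and hence
$$
w_t(x)\deg_i(x)\leq D\Lambda_t(x)e^{-\Lambda_t(x)}\leq D.
$$
It follows that $\mu(U_{i-1})\geq\mu(V_i)/k^3\geq Mk^{-5r-3}$. Also, every $x\in U_{i-1}$ satisfies $\deg_i(x)\geq D/K$ and $\Lambda_t(x)e^{-\Lambda_t(x)}\geq k^{-5r-3}$, and the latter implies $\Lambda_t(x)\leq k$. If $i=1$, we finish by letting $V_0$ be the set of non-exceptional vertices of $U_0$.

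If $i\geq2$, we still have to choose an earlier time. Fix $x\in U_{i-1}$, and put $\psi_\tau=\tau-\ln y_\tau(x)$ and $\theta=t+\ln D+L$. Since $y_{t_i}(x)\leq k^4/D<1/B$, the cap $1/B$ does not affect $x$ up to time $t_i$. So for $\tau<t_i$ we have $\psi_{\tau+1}-\psi_\tau=1-\sigma_\tau(x)\in[0,1]$, and this difference is positive only if $x$ is busy at time $\tau$. For the same reason $y_t(x)\leq e^{-(t_i-t)/g}k^4/D$, so by (3),
$$
\psi_t\geq\theta+4(4g)^{i-1}L-L-4\ln k\geq\theta+(4g)^{i-1}L.
$$
On the other hand, $1/D\leq y_t(v)\leq e^t\Delta^{-2}$ for $v\in V_i$, so $\psi_0=2\ln\Delta<\theta$. Let $\tau<t$ be the last time with $\psi_\tau\leq\theta$. Then $x$ is busy at time $\tau$, and
$$
\theta-1<\psi_\tau\leq\theta,\qquad t-\tau\geq\psi_t-\psi_\tau\geq(4g)^{i-1}L.
$$
Group the non-exceptional vertices of $U_{i-1}$ by $\tau$. Let $V_{i-1}$ be the heaviest group, let $t_{i-2}$ be its time, and put $D_{i-1}=e^{\theta-t_{i-2}}\geq D$. Then $\mu(V_{i-1})\geq\mu(V_i)/(2mk^3)\geq\mu(V_i)/k^5$. Conditions (1)--(3) hold for $i-1$, and (4) and (5) hold for $i$. This completes the construction.

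\emph{Finding the tree.} We check the hypotheses of Lemma \ref{lemma_tree} with $\epsilon=ke^{-L}=kK^{-3n}$. By (1), $\mu(V_0)\geq M/K$. For $x\in V_{i-1}$ we have $D_i/K\leq\deg_i(x)\leq D_i\Lambda_{t_{i-1}}(x)\leq kD_i$. A vertex $x\in V_i$ is not exceptional, so $\deg_{i-1}(x)\leq K/y_{t_{i-1}}(x)\leq KD_i$. This proves (a).

Let $v\in V_j$ with $j>i$. As $y_t(v)$ grows by a factor of at most $e$ per step, (2) and (5) give
$$
y_{t_{i-1}}(v)\geq e^{t_{i-1}-t_{j-1}}/D_j\geq e^L/D_i.
$$
Since $\Lambda_{t_{i-1}}\leq k$ on $V_{i-1}$, we obtain (b).

Finally, for $v\in V_i$, (2) and (3) give
$$
y_{t_i}(v)\geq\min\left\{1/B,\ e^{(t_i-t_{i-1})/g}/D_i\right\}\geq e^L/D_i.
$$
Since $\Lambda_{t_i}\leq\Lambda_{t_j}\leq k$ on $V_j$ for $j\geq i$, we obtain (c). Thus $G$ contains an induced copy of $T$, a contradiction.
\end{proof}

The next lemma passes from the average score to the score of every vertex. Put $Q=2q+2$ and $\Delta'=B^5=\Delta^{5/q}$. A \emph{$\Delta$-plan} for $G$ is a schedule of length $Qm$ together with a partition $V=X\cup Y_1\cup\cdots\cup Y_Q$, with empty parts allowed, such that every vertex of $X$ has gain at least $g/48$ and every graph $G[Y_c]$ has maximum degree at most $\Delta'$.

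\begin{lemma}
\label{lemma_plan}
Every $T$-free graph of maximum degree at most $\Delta$ has a $\Delta$-plan.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. For a probability distribution $\rho$ on $V$ and $j\in\mathbb Z$, define
$$
\mu(u)=\sum_{v}\rho(v)\Delta^{-2\operatorname{dist}(u,v)},\qquad
\varphi_j(u)=\max\{0,\ 1-|\log_B\mu(u)-j|\},
$$
and $\mu_j=\varphi_j\mu/B^{j+1}$. Then $\sum_j\varphi_j=1$, with at most two nonzero terms at each vertex, and $\varphi_j/B^2\leq\mu_j\leq1$. Along an edge, $\log_B\mu$ changes by at most $2q$. Therefore
\begin{equation}
\label{eq_bands}
\varphi_j(v)>0,\quad\varphi_{j'}(u)>0,\quad u\in N[v]\qquad\Longrightarrow\qquad|j-j'|<Q.
\tag{$**$}
\end{equation}

Run the process separately for each $\mu_j$, marking its variables with a superscript $j$, and let $s_\rho=\sum_j\varphi_js^j$. Since $\Delta^{-2|V|}\leq\mu\leq1$, only a fixed finite set of indices $j$ is involved, so $s_\rho$ is continuous in $\rho$. By Lemma \ref{lemma_process},
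$$
\sum_u\mu(u)s_\rho(u)=\sum_jB^{j+1}\sum_u\mu_j(u)s^j(u)\geq\frac{\mu(V)}5\geq\frac15.
$$
We have $s_\rho\leq4k$, and $\sum_{u\neq v}\Delta^{-2\operatorname{dist}(u,v)}\leq2/\Delta$ for every $v$. Hence
$$
\sum_v\rho(v)s_\rho(v)\geq\frac15-\frac{8k}\Delta\geq\frac16.
$$
So the closed sets $F_v=\{\rho:s_\rho(v)\geq1/6\}$ satisfy the hypothesis of Theorem \ref{thm_kkm}. Fix a distribution $\rho$ that lies in all of them.

For each vertex $v$ choose $j=j(v)$ with $\varphi_j(v)s^j(v)\geq1/12$. Put $v$ in $X$ if $h^j(v)\geq1/24$, and otherwise put it in the set $Y_c$ with $c\equiv j\pmod Q$. As the schedule take the functions
$$
\nu_{c,t}=\sum_{j\equiv c\ (\mathrm{mod}\ Q)}\mu_j\,y^j_t\qquad(1\leq c\leq Q,\ \ 0\leq t<m).
$$
At each vertex at most one term of the sum is nonzero, so $\nu_{c,t}\leq1/B$. If $c\equiv j(v)$, then by \eqref{eq_bands} the load of $\nu_{c,t}$ at $v$ equals $\Lambda_t^{j(v)}(v)$. Thus every $v\in X$ has gain at least $g/48$.

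A vertex $v\in Y_c$ with $j=j(v)$ satisfies
$$
\frac{\varphi_j(v)w_m^j(v)}{1+d_m^j(v)/B^2}\geq\frac1{24},
$$
so $\mu_j(v)w_m^j(v)\geq1/(24B^2)$ and $d_m^j(v)\leq24B^2$. By \eqref{eq_bands}, every neighbor $u\in Y_c$ of $v$ has $j(u)=j$, and therefore contributes at least $1/(24B^2)$ to $d_m^j(v)$. So $v$ has at most $576B^4\leq\Delta'$ neighbors in $Y_c$.
\end{proof}

It remains to turn plans into a coloring. The random coloring that satisfies $X$ also colors some vertices of the sets $Y_c$, and these cannot be colored again in the recursion. We deal with them by fixing the next plans before sampling.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $f(\Delta)=k^{2-1/r}(\ln k)^{1/r}$, so that $k^2/g=O(f(\Delta))$. Choose $\Delta_0$ so that all our estimates hold for $\Delta\geq\Delta_0$, and let $C$ be a sufficiently large constant. We prove the following statement for all $\Delta\geq\Delta_0$.

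\begin{quote}
Let $G$ be $T$-free with maximum degree at most $\Delta$. For every $\Delta$-plan and every set $Z$ that is thin for its schedule, there is a partial coloring with at most $Cf(\Delta)$ colors that leaves $Z$ uncolored and satisfies all vertices of $X\cup(V\setminus Z)$.
\end{quote}
By Lemma \ref{lemma_plan}, the case $Z=\emptyset$ implies the theorem. We use induction on the number of steps $\Delta\mapsto\Delta'$ needed to get below $\Delta_0$.

If $\Delta'<\Delta_0$, then $\Delta$ is bounded by a constant. Color $V\setminus Z$ with at most $\Delta^2+1$ colors so that vertices at distance at most two in $G$ get different colors. This satisfies every $x$ with $N[x]\not\subseteq Z$. All vertices of $X$ are of this kind, since $N[x]\subseteq Z$ and thinness would force the gain of $x$ to be at most $1/k$.

Now let $\Delta'\geq\Delta_0$. For each $c$, apply Lemma \ref{lemma_plan} to $G_c=G[Y_c\setminus Z]$ to get a $\Delta'$-plan with parts $X_c,Y_{c,1},\ldots,Y_{c,Q}$. Using the schedule of $G$, take the random coloring with $R=\lceil2000k/g\rceil$ repetitions avoiding $Z$, and let $S$ be the set of colored vertices. For a vertex $x$ consider three bad events.
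\begin{enumerate}
\item[(A)] $x\in X$ and $x$ is not satisfied. By Lemma \ref{lemma_sampling}(ii), this has probability at most $2\Delta^{-10}$.
\item[(B)] $x\in V(G_c)$ and $S\cap V(G_c)$ is not thin at $x$ for the schedule of $G_c$. By Lemma \ref{lemma_sampling}(i), applied to $G_c$ and $\Delta'$, this has probability at most $\exp(-(\Delta')^{1/(2q)})\leq\Delta^{-10}$.
\item[(C)] $x\in Y_{c,c'}$ and $x$ has at least $20q$ neighbors in $S\cap Y_{c,c'}$. As $G[Y_{c,c'}]$ has maximum degree at most $\Delta^{25/q^2}$, this has probability at most $(\Delta^{25/q^2}k^4/B)^{20q}\leq\Delta^{-10}$.
\end{enumerate}
Their union is determined by the outcomes in $N[x]$. By Theorem \ref{thm_lll} with $p=4\Delta^{-10}$ and $D=\Delta^2$, we can fix a coloring for which no bad event occurs.

Color each graph $G[S\cap Y_{c,c'}]$ properly with $20q$ labels, using disjoint sets of labels for different pairs $(c,c')$, and give one further label to the rest of $S$. Replace the color of each vertex of $S$ by the pair consisting of its color and its label. The vertices of $X$ remain satisfied, and every vertex of $S\cap Y_{c,c'}$ is now satisfied by its own color. So far we have used at most $QmR(20qQ^2+1)=O(k^2/g)$ colors, which is at most $Cf(\Delta)/2$.

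Finally, apply the induction hypothesis to each $G_c$ with the thin set $S\cap V(G_c)$, using new colors for each $c$. These colors occur only in the induced subgraph $G_c$, so all vertices of $X_c\cup(V(G_c)\setminus S)$ become satisfied in $G$. The other vertices of $G_c$ lie in the sets $S\cap Y_{c,c'}$ and are already satisfied. Since $r\geq2$ and $q=10^4$, the number of new colors is at most
$$
QCf(\Delta')\leq(2q+2)(5/q)^{3/2}\,Cf(\Delta)\leq Cf(\Delta)/2.
$$
This completes the induction.
\end{proof}

\section{Final remarks}
\label{section_final}

Corollary \ref{cor_dichotomy} tells us when forbidden induced subgraphs lower the exponent $2$, but not how far. We have no lower bound matching Theorem \ref{thm_main}. If $T$ is not a path, then line graphs of complete graphs are $T$-free and need $\Omega(\ln\Delta)$ colors \cite{DP}. We know no tree for which a larger order is necessary, and we expect that $O(\ln\Delta)$ colors suffice for every $T$. A natural first step is a bound $O(\ln^{2-\epsilon}\Delta)$ with $\epsilon>0$ independent of $T$.

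There is also an algorithmic question. The process in Section \ref{section_main} is explicit, but the weighting on which we run it comes from the KKM Theorem. Can a coloring as in Theorem \ref{thm_main} be found in polynomial time?

\end{document}
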